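\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\Exp}{\operatorname{\mathbf{E}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hvol}{\operatorname{hvol}}

\title{Undirected Strong Amplifiers for the Moran Process\\ from a Single Supermartingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the Moran process on a graph, a mutant of fitness $r>1$ appears at a random vertex, and its descendants either take over the graph or die out.
A family of graphs is a strong amplifier if the probability of the first outcome tends to~1.
Giakkoupis (2016), and independently Goldberg et al., proved that undirected strong amplifiers exist.
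Both proofs divide the evolution into phases and couple the process with auxiliary Markov chains.

We give a short proof that consists of writing down one function of the set of mutants and checking that it does not increase in expectation.
The graph is an $n$-vertex clique with pendant leaves, and its fixation probability is at least $1-12(\epsilon^2n)^{-1/3}$ for all $r\geq1+\epsilon$.
The parameter $\epsilon\in(0,1]$ may depend on $n$, so this implies Giakkoupis's bound of $1-O(\epsilon^{-1}n^{-1/3}\log n)$ in its entire range.
We also give short proofs of his two accompanying theorems, on strong suppressors and on the largest possible fixation probability, without their logarithmic factors.
\end{abstract}

\section{Introduction}

The \emph{Moran process}~\cite{moran} describes the competition of two types in a population of constant size.
In the version of Lieberman et al.~\cite{lhn}, each vertex of a connected graph $G$ holds either a \emph{mutant}, of fitness $r>1$, or a \emph{non-mutant}, of fitness~1.
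A step consists of drawing a vertex with probability proportional to its fitness, and copying its type to a uniformly random neighbor.
Eventually only mutants remain (\emph{fixation}) or none do (\emph{extinction}).
The \emph{fixation probability} $\rho_G(r)$ is the probability of the former, starting from one mutant at a uniformly random vertex.

On large complete graphs $\rho_G(r)$ is close to $1-1/r$.
A family of graphs is called a \emph{strong amplifier} if instead $\rho_G(r)\to1$ for each fixed $r>1$, and a \emph{strong suppressor} if $\rho_G(r)\to0$.
Directed strong amplifiers were proposed in~\cite{lhn}, and their existence was proved by Galanis et al.~\cite{galanis}.
Among undirected graphs, the star, for which the limit is $1-1/r^2$, remained the best known example until 2016.

In that year Giakkoupis~\cite{gia} constructed, for $0<\epsilon\leq1$, undirected graphs on $\Theta(n)$ vertices with
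\begin{equation}
    \label{eq:original}
    \rho_G(r)=1-O\left(\frac{\log n}{\epsilon n^{1/3}}\right)
    \qquad\text{for all } r\geq1+\epsilon.
\end{equation}
His graphs have three layers: many leaves, a smaller set of hubs to which the leaves are attached, and an expander joined to the hubs.
The proof follows the mutation from a leaf into the expander, then to half of the expander, and then to fixation.
The second phase requires a coupling with a birth-and-death chain and a hitting time estimate, the third a generalized gambler's ruin problem, and a recursion accounts for failed attempts.

Independently, Goldberg, Lapinskas, Lengler, Meier, Panagiotou, and Pfister~\cite{incubators} introduced \emph{dense incubators}, in which the third layer is a clique.
For each fixed $r>1$ they obtained an infinite family with extinction probability at most $71(r(r-1)^2n)^{-1/3}$.
Their analysis, which also covers sparse graphs, couples the process with two auxiliary chains along sequences of stopping times.
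It does not address the case where $r\to1$ as $n$ grows.
These are the only two proofs we know of for unweighted undirected graphs.

\subsection{Our Contribution}

Our main contribution is a short, self-contained proof of~\eqref{eq:original}, in the following stronger form.

\begin{theorem}
    \label{thm:amplifier}
    For every $n\geq2$ and $0<\epsilon\leq1$, there is a connected undirected graph $A_{n,\epsilon}$ on $n$ vertices such that
    $\rho_{A_{n,\epsilon}}(r)\geq1-\dfrac{12}{\epsilon^{2/3}n^{1/3}}$ for all $r\geq1+\epsilon$.
\end{theorem}

Taking $\epsilon=1/\log_2n$, say, gives a strong amplifier.
For fixed $\epsilon$ the order of the bound is that of~\cite{incubators}.
For $\epsilon\to0$, the fixation probability tends to~1 as soon as $\epsilon=\omega(n^{-1/2})$, whereas~\eqref{eq:original} needs $\epsilon=\omega(n^{-1/3}\log n)$.

The graph is essentially known: apart from the sizes of its parts, it is a dense incubator with edges added between the hubs.
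What is new is the analysis.
If the initial mutant is a leaf $u$ with hub $v$, and $W$ is the third layer, we show that
\[
    F(S)=\Bigg(\delta+\sum_{x\in\{u,v\}\setminus S}\frac1{\deg_x}\Bigg)\Big(1+\frac\epsilon2\Big)^{-|S\cap W|}+\eta\sum_{x\notin S}\frac1{\deg_x}
\]
is a supermartingale, where $S$ is the current set of mutants and $\delta,\eta$ are small numbers.
This function is small at the start and exceeds~1 at extinction, so extinction is unlikely.
The supermartingale inequality holds in every state.
Hence the proof has no phases, couplings, time estimates, or restarts, and it needs neither expanders nor the monotonicity of $\rho_G(r)$ in $r$.

Two further theorems accompany~\eqref{eq:original} in~\cite{gia}.
For completeness we give short proofs of these as well; they play no role in the proof of Theorem~\ref{thm:amplifier}.
The statements below save factors of $\log^{4/3}n$ and $\log n$, respectively.

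\begin{theorem}
    \label{thm:upper}
    Every connected undirected graph $G$ on $n\geq2$ vertices satisfies
    $\rho_G(r)\leq1-\dfrac{1}{6r^{5/3}n^{1/3}}$ for all $r>1$.
\end{theorem}

\begin{theorem}
    \label{thm:suppressor}
    For every $n\geq1$, there is a connected undirected graph $B_n$ on $\Theta(n)$ vertices such that $\rho_{B_n}(r)\leq4r^2n^{-1/4}$ for all $r>1$.
\end{theorem}

We claim only the brevity of the proofs here.
Goldberg et al.~\cite{incubators} already proved the upper bound $1-1/(42r^{4/3}n^{1/3})$, and Goldberg, Lapinskas, and Richerby~\cite{phase} found suppressors with fixation probability $O(n^{-1/2})$ for fixed $r$.

\subsection{Other Related Work}

The ingredients of $F$ come from earlier work.
D\'iaz et al.~\cite{diaz} computed the drift of $\sum_{x\in S}1/\deg_x$, and used it to show that the process ends in polynomial expected time.
The last term of $F$ is their potential.
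It expresses an idea from~\cite{incubators}: since the process ends quickly, a mutation that survives for long enough is likely to have reached fixation.
The exponential factor is the classical one for a biased random walk, and the bias of $|S\cap W|$ is central to both~\cite{gia} and~\cite{incubators}.
Exponential martingales were applied to fixation probabilities by Monk et al.~\cite{monk}, and in~\cite{phase} one such supermartingale gives a simpler proof of the lemma behind the third phase of~\cite{gia}.
The step we add is to multiply the exponential by the potential of D\'iaz et al.\ restricted to the single edge $uv$.
This product accounts at once for all attempts of the leaf to invade~$W$.

If edge weights and self-loops are allowed, then many more graphs can be made into strong amplifiers~\cite{weighted}.
Our graphs are simple and unweighted, as in~\cite{gia,incubators}.

\paragraph{Road-map:}
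Sec.~\ref{sec:prelims} contains the notation and the standard supermartingale bound.
The suppressor is treated in Sec.~\ref{sec:suppressor}, the amplifier in Sec.~\ref{sec:amplifier}, and the upper bound in Sec.~\ref{sec:upper}; these three sections are independent of each other.
Sec.~\ref{sec:conclusion} closes with two questions.

\section{Preliminaries}
\label{sec:prelims}

Throughout, $G=(V,E)$ is a connected simple graph with at least two vertices.
A vertex $x$ has neighborhood $\Gamma_x$ and degree $\deg_x$.
Following~\cite{gia}, the \emph{volume} and \emph{harmonic volume} of $S\subseteq V$ are
\[
    \vol(S)=\sum_{x\in S}\deg_x,
    \qquad
    \hvol(S)=\sum_{x\in S}\frac1{\deg_x}.
\]
We write $[P]$ for the indicator of a statement $P$.

Let $M_t$ be the set of mutants after $t$ steps.
In state $S$, a vertex $x$ copies its type to a given neighbor at \emph{rate} $r/\deg_x$ if $x\in S$, and at rate $1/\deg_x$ otherwise.
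Dividing a rate by the total fitness $|V|+(r-1)|S|$ gives the probability of the event in the next step.
Let $\partial S$ be the set of pairs $(x,y)$ of adjacent vertices with $x\in S$ and $y\notin S$.
The \emph{drift} of a function $F\colon2^V\to\mathbb R$ is
\begin{equation}
    \label{eq:drift}
    \LL F(S)=\sum_{(x,y)\in\partial S}
    \left(r\,\frac{F(S\cup\{y\})-F(S)}{\deg_x}+\frac{F(S\setminus\{x\})-F(S)}{\deg_y}\right).
\end{equation}
It equals $\Exp[F(M_{t+1})-F(M_t)\mid M_t=S]$ times the total fitness.

\begin{lemma}
    \label{lem:potential}
    Suppose that $F\geq0$, and that $\LL F(S)\leq0$ whenever $F(S)<1$.
    Then, from a given initial state $M_0$, the probability of ever reaching a state with $F\geq1$ is at most $F(M_0)$.
\end{lemma}
\begin{proof}
Let $\tau$ be the first time such a state is reached.
The expectation of $F(M_{\min\{t,\tau\}})$ is non-increasing in $t$, and it is at least $\Pr[\tau\leq t]$.
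Let $t\to\infty$.
\end{proof}

\section{Strong Suppressor}
\label{sec:suppressor}

We use the graph $B_n$ of~\cite{gia}.
Let $a=\lceil n^{1/4}\rceil$, and take disjoint sets $U$, $Y$, $W$ of sizes $a^3$, $a^4$, $a^2$.
Join $U$ to $Y$ by disjoint stars with centers in $U$ and $a$ edges each, and add all edges between $Y$ and $W$.
The degrees in the three sets are $a$, $a^2+1$, and $a^4$.

Until the mutation reaches $U$, it tends to shrink.
We measure this by a weighted count of the mutants, which is the method applied to a different graph in~\cite[Sec.~8]{phase}.

\subsection{Proof of Theorem~\ref{thm:suppressor}}

If $a<4r^2$ there is nothing to prove, so let $a\geq4r^2$.
Define
\[
    F(S)=|S\cap U|+\frac{2r}{a}\,|S\cap Y|+\frac1{a^2}\,|S\cap W|.
\]
Suppose $F(S)<1$, so that $S\cap U=\emptyset$ and $|S\cap Y|<a$.
Group the terms of~\eqref{eq:drift} by the mutant $x$.
A mutant in $Y$ has a non-mutant neighbor in $U$, and a mutant in $W$ has at least $a^4-a$ non-mutant neighbors.
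Their respective contributions are therefore at most
\[
    \frac{2r}{a^2+1}-\frac{2r}{a}\cdot\frac1a\leq0
    \qquad\text{and}\qquad
    \frac{2r^2}{a}-\frac1{a^2}\cdot\frac{a^4-a}{a^2+1}\leq\frac12-\frac12=0.
\]
Thus Lemma~\ref{lem:potential} applies, and since $F\geq1$ at fixation, a mutant at $x$ reaches fixation with probability at most $F(\{x\})$.
The average of this over all $x$ is at most $(a^3+2ra^3+1)/a^4\leq4r/a\leq4r^2n^{-1/4}$.
\qed

\section{Strong Amplifier}
\label{sec:amplifier}

Let
\[
    \delta=(\epsilon^2n)^{-1/3},
    \qquad
    k=\lceil\epsilon\delta n\rceil,
    \qquad
    m=\lceil8k/\epsilon\rceil.
\]
We must bound the extinction probability by $12\delta$.
If $\delta\geq1/12$ then any connected graph will do, so assume $\delta<1/12$.
Then $n\geq\epsilon^2n>12^3$ and $\epsilon\delta n=\sqrt{n/\delta}>144$, which gives
\begin{equation}
    \label{eq:params}
    144<k<m\leq8\delta n+\frac9\epsilon\leq9\delta n<n,
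    \qquad
    \frac1k\leq\frac n{k^2}\leq\delta,
    \qquad
    \frac1\epsilon\leq\sqrt n\leq k.
\end{equation}

The graph $A_{n,\epsilon}$ consists of a clique on $m$ vertices and $n-m$ leaves.
We designate $k$ vertices of the clique as \emph{hubs}, and attach each leaf to one hub, distributing the leaves as evenly as possible.
Let $W$ be the set of the other $m-k$ vertices of the clique; they all have degree $m-1$.

Fix $r\geq1+\epsilon$, a leaf $u$, and its hub $v$.
Let $s=1+\epsilon/2$, and define
\[
    g(S)=\delta+\hvol(\{u,v\}\setminus S),
    \qquad
    h(S)=s^{-|S\cap W|},
    \qquad
    \psi(S)=\hvol(V\setminus S).
\]
Our supermartingale will be $gh+\eta\psi$, for an exponentially small $\eta$.
We need two drift estimates.
The first says that $g$ can drift upwards only while $v$ is a mutant, and that $\psi$ always drifts downwards.

\begin{lemma}
    \label{lem:hvol}
    For every $S\notin\{\emptyset,V\}$, we have
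    $\displaystyle\LL g(S)\leq\frac nk\cdot\frac{[v\in S]}{\deg_v}$
    and
    $\displaystyle\LL\psi(S)\leq-\frac\epsilon{n^2}$.
\end{lemma}

While $v$ is a mutant, however, it also sends mutants into $W$, and this pushes $h$ down.

\begin{lemma}
    \label{lem:clique}
    If $|S\cap W|\leq m/2$, then
    $\displaystyle\LL h(S)\leq-2k\,h(S)\cdot\frac{[v\in S]}{\deg_v}$.
\end{lemma}

The factor $[v\in S]/\deg_v$ is the same in the two lemmas.
For this reason we never have to estimate how often, or for how long, $v$ is a mutant.

\subsection{Proof of Theorem~\ref{thm:amplifier} (Assuming Lemmas~\ref{lem:hvol} and~\ref{lem:clique})}
\label{sec:proofAmplifier}

Let $F=gh+\eta\psi$, where $\eta=3n^34^{-k}/\epsilon$.
We show that $\LL F(S)\leq0$ for all $S$.
This is trivial for $S\in\{\emptyset,V\}$.
For any other $S$, Lemma~\ref{lem:hvol} gives $\eta\LL\psi(S)\leq-3n4^{-k}$, so it suffices to prove
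\begin{equation}
    \label{eq:goal}
    \LL(gh)(S)\leq3n4^{-k}.
\end{equation}

Suppose first that $|S\cap W|\leq m/2$.
A step changes at most one vertex, and $g$ and $h$ depend on disjoint sets of vertices, so $\LL(gh)=h\,\LL g+g\,\LL h$.
By the two lemmas and $g\geq\delta\geq n/k^2$,
\[
    \LL(gh)(S)\leq h(S)\,\frac{[v\in S]}{\deg_v}\left(\frac nk-2k\delta\right)\leq0.
\]

Suppose next that $|S\cap W|>m/2$.
We have $g\leq2$ and $2^{\epsilon/2}\leq s\leq3/2$, so after the loss of one mutant the value of $gh$ is at most $2s^{1-m/2}\leq3\cdot2^{-\epsilon m/4}\leq3\cdot4^{-k}$.
Losses occur at total rate at most $n$, because each non-mutant reproduces at total rate~1.
Gaining a mutant does not increase $gh$.
Hence~\eqref{eq:goal} holds in this case too.

Since $F(\emptyset)\geq g(\emptyset)>1$, Lemma~\ref{lem:potential} and~\eqref{eq:params} bound the probability of extinction from $\{u\}$ by
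\[
    F(\{u\})\leq\delta+\frac1{\deg_v}+\eta n\leq\delta+\frac1k+3k^94^{-k}\leq\delta+\frac2k\leq3\delta.
\]
The initial mutant fails to be a leaf with probability $m/n\leq9\delta$.
So $\rho_{A_{n,\epsilon}}(r)\geq1-12\delta$.
\qed

\subsection{Proof of Lemma~\ref{lem:hvol}: Drift of the Harmonic Volume}

For any $A\subseteq V$, formula~\eqref{eq:drift} shows that the drift of the function $S\mapsto\hvol(A\setminus S)$ is
\[
    \sum_{(x,y)\in\partial S}\frac{[x\in A]-r\,[y\in A]}{\deg_x\deg_y}.
\]
For $A=V$ there is at least one term, and each is at most $-\epsilon/n^2$; this is the calculation of~\cite[Lemma~5]{diaz}.
For $A=\{u,v\}$, a positive term requires $x\in A$ and $y\notin A$, and thus $x=v$.
Therefore $\LL g(S)\leq\hvol(\Gamma_v)\cdot[v\in S]/\deg_v$.
The leaves of $v$ contribute at most $(n-m)/k+1$ to $\hvol(\Gamma_v)$, and its neighbors in the clique at most~1.
As $m\geq2k$, the total is at most $n/k$.
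\qed

\subsection{Proof of Lemma~\ref{lem:clique}: Growth of the Mutation in \texorpdfstring{$W$}{W}}

Let $j=|S\cap W|\leq m/2$, and let $p^+$ and $p^-$ be the total rates at which $j$ increases and decreases.
Each of the $m-k-j$ non-mutants in $W$ is adjacent to $v$ and to the $j$ mutants in $W$.
Each mutant in $W$ has at most $m-j$ non-mutant neighbors, all of degree at least $m-1$.
Thus
\[
    p^+\geq r(m-k-j)\left(\frac j{m-1}+\frac{[v\in S]}{\deg_v}\right),
    \qquad
    p^-\leq(m-j)\,\frac j{m-1}.
\]
From $k\leq\epsilon m/8\leq\epsilon(m-j)/4$ we get
$r(m-k-j)\geq(1+\epsilon)(1-\epsilon/4)(m-j)\geq s(m-j)$, and so
\begin{equation}
    \label{eq:bias}
    \frac{p^+}s-p^-\geq\frac m2\cdot\frac{[v\in S]}{\deg_v}.
\end{equation}
The lemma follows, because $\LL h(S)=-(s-1)\,h(S)\,(p^+/s-p^-)$ and $(s-1)m/2=\epsilon m/4\geq2k$.
\qed

\paragraph{Remark.}
The proof of Theorem~\ref{thm:amplifier} is now complete.
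Its brevity is not due to the choice of graph, as the same function proves~\eqref{eq:original} for the graph of~\cite{gia}.
That graph has $q=n^{2/3}$ hubs, each with $n^{1/3}$ leaves and $q$ neighbors in $W$, and arbitrary edges between hubs.
Here $|W|=\alpha q$ with $\alpha=3\log_{1+\epsilon}n$, and each vertex of $W$ is adjacent to $q$ vertices of $W$ and $q/\alpha$ hubs, so it has degree $D\leq2q$.
We may assume $\epsilon\geq n^{-1/3}\log n$, and that $n$ is large enough for $4/\alpha\leq\epsilon/3$.
If $j\leq q/2$, there are $e\geq jq/2$ edges between $S\cap W$ and $W\setminus S$, and
\[
    p^+\geq\frac{re}D+\frac{rq}2\cdot\frac{[v\in S]}{\deg_v},
    \qquad
    p^-\leq\frac eD+\frac j\alpha\leq\Big(1+\frac\epsilon3\Big)\frac eD.
\]
Since $s(1+\epsilon/3)\leq r$, inequality~\eqref{eq:bias} holds with $q$ in place of $m$.
Also $\hvol(\Gamma_v)\leq n^{1/3}+2$.
So the argument of Sec.~\ref{sec:proofAmplifier} applies with threshold $q/2$, $\delta=4(n^{1/3}+2)/(\epsilon q)$, and $\eta=O(n^3s^{-q/2}/\epsilon)$.
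It bounds the extinction probability from a leaf by $O(\epsilon^{-1}n^{-1/3})$, and the other vertices form an $O(\epsilon^{-1}n^{-1/3}\log n)$ fraction of the graph.
The conductance assumption of~\cite{gia} is used only to make the graph connected.

\section{Upper Bound for Fixation on General Graphs}
\label{sec:upper}

Let $G$ have $n$ vertices.
Write $\zeta_S$ for the extinction probability from state $S$, let $\zeta_u=\zeta_{\{u\}}$, and let $\zeta=1-\rho_G(r)$ be the average of the $\zeta_u$.
Put
\[
    T_v=\hvol(\Gamma_v),
    \qquad
    \kappa_v=\frac{\deg_v}{1+T_v}.
\]
We bound $\vol(V)$ from both sides in terms of $\zeta$.
The next two claims adapt the two claims in~\cite[Sec.~5]{gia}.
The saving comes afterwards, where one exchange of summations replaces a dyadic decomposition by degrees.

\begin{claim}
    \label{clm:local}
    For every vertex $u$, we have
    $\displaystyle\zeta_u\geq\frac{T_u}{r+T_u}$
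    and
    $\displaystyle\frac1{\zeta_u}-1\leq\frac{2r^2}{\deg_u}\max_{v\in\Gamma_u}\kappa_v$.
\end{claim}
\begin{proof}
Conditioning on the first change of state gives
\begin{equation}
    \label{eq:first}
    T_u(1-\zeta_u)=\frac r{\deg_u}\sum_{v\in\Gamma_u}\big(\zeta_u-\zeta_{\{u,v\}}\big).
\end{equation}
The right side is at most $r\zeta_u$, which proves the first inequality.
In states $\{u,v\}$ and $\{v\}$, mutants reproduce at total rate at most $2r$, while non-mutants replace $v$ at rate at least $T=T_v-1/\deg_u$.
If the latter happens first, the state becomes $\{u\}$ or $\emptyset$.
Hence $\zeta_{\{u,v\}}\geq\zeta_uT/(2r+T)$, and
\[
    \zeta_u-\zeta_{\{u,v\}}\leq\frac{2r\zeta_u}{2r+T}\leq\frac{2r\zeta_u}{1+T_v}=\frac{2r\zeta_u\kappa_v}{\deg_v}.
\]
Substitute this in~\eqref{eq:first}, bound each $\kappa_v$ by the maximum, and divide by $T_u\zeta_u$.
\end{proof}

\begin{claim}
    \label{clm:volume}
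    $\vol(V)\leq90r^3n^2\zeta^2$.
\end{claim}
\begin{proof}
Let $\theta\geq1$ be the largest integer such that at least $\theta/2$ vertices have degree at least $\theta$.
By maximality, the set $H$ of vertices of degree greater than $\theta$ has size at most $\theta/2$.
So if $\deg_v\geq\theta$, at least half of the neighbors of $v$ lie outside $H$, and $T_v\geq\deg_v/(2\theta)\geq1/2$.

This has three consequences.
First, each such $v$ has $\zeta_v\geq1/(3r)$ by Claim~\ref{clm:local}, so $\theta\leq6rn\zeta$.
Second, $\vol(H)\leq2\vol(V\setminus H)$.
Third, $\kappa_v\leq2\theta$ for every $v\in V$.
For $u\notin H$, Claim~\ref{clm:local} now gives $1/\zeta_u\leq1+4r^2\theta/\deg_u\leq5r^2\theta/\deg_u$.
Therefore
\[
    \vol(V)\leq3\sum_{u\notin H}\deg_u\leq15r^2\theta\sum_{u\notin H}\zeta_u\leq90r^3n^2\zeta^2.
    \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

By the convexity of $x\mapsto1/x$ and Claim~\ref{clm:local},
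\begin{equation}
    \label{eq:edges}
    n\Big(\frac1\zeta-1\Big)
    \leq\sum_u\Big(\frac1{\zeta_u}-1\Big)
    \leq2r^2\sum_u\sum_{v\in\Gamma_u}\frac{\kappa_v}{\deg_u}
    =2r^2\sum_v\kappa_vT_v
    \leq2r^2\vol(V).
\end{equation}
With Claim~\ref{clm:volume}, this yields $1\leq\zeta+180r^5n\zeta^3$.
If $\zeta$ were smaller than $1/(6r^{5/3}n^{1/3})$, the right side would be smaller than $1/6+180/216=1$.
\qed

\medskip
Inequality~\eqref{eq:edges} by itself says that $\zeta\geq n/(n+4r^2|E|)$.
This implies the bound $\zeta\geq n/(288r^2|E|)$ of~\cite{incubators} for sparse graphs.

\section{Conclusion}
\label{sec:conclusion}

One explicit supermartingale suffices to prove that undirected strong amplifiers exist, with an extinction probability that is optimal up to a constant factor for each fixed $r$.
Two questions suggest themselves.
Theorem~\ref{thm:upper} does not improve as $r\to1$, and we do not know whether the factor $\epsilon^{-2/3}$ in Theorem~\ref{thm:amplifier} is necessary.
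It would also be interesting to find a similar function for the directed amplifiers of~\cite{galanis}, where the drift of the harmonic volume is not available.

\end{document}
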